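\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\la}{\lambda}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[Van der Corput's lemma without sublevel sets]{The asymptotically sharp van der Corput lemma without sublevel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rogers' asymptotically sharp van der Corput lemma, by estimating one weighted integral of the derivative of the phase from above and from below. No sublevel set estimate, divided difference or optimisation is needed. The resulting constant is smaller for every order of derivative, and it confirms a suggestion of Rogers about polynomial phases.
\end{abstract}
\maketitle

\section{Polynomial minorants}

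K. Rogers \cite{ro} proved that the best constant in van der Corput's lemma for the $n$th derivative is asymptotic to $4n/e$. Like A. Carbery, M. Christ and J. Wright \cite{ccw}, he splits $\int e^{if}$ according to whether $|f'|$ exceeds a threshold. One part is handled by a sharp sublevel set estimate, obtained from divided differences at the Chebyshev extrema, and the other by a complex mean value theorem. The threshold is then optimised.

In Section~\ref{s:main} we obtain his result, with a better constant, from a single chain of inequalities. It rests on two short lemmas proved in this section and a third proved in Section~\ref{s:alt}. The first will let us replace $f'$ by a polynomial.

\begin{lemma}\label{minorant}
Let $m\ge0$, and let $g\in C^m[a,b]$ be real with $|g^{(m)}|\ge\la>0$. There are points $r_1,\ldots,r_m\in[a,b]$ for which
$$
|g(x)|\ge\frac{\la}{m!}\prod_{j=1}^m|x-r_j|,\qquad a\le x\le b.
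$$
\end{lemma}

\noindent If $g$ has $m$ zeros, this follows from Cauchy's formula for the error in polynomial interpolation. In general, a minimum of $|g|$ serves as well as a zero.

\begin{proof}
The case $m=0$ is the hypothesis. For $m\ge1$, let $r_m=r$ be a point where $|g|$ is least. Either $g(r)=0$ or $g$ has constant sign, and in both cases
$$
|g(x)|\ge|g(x)-g(r)|=|x-r|\,|h(x)|,\qquad h(x)=\int_0^1g'(r+s(x-r))\,ds.
$$
Here $h\in C^{m-1}[a,b]$, and because $g^{(m)}$ has constant sign,
$$
|h^{(m-1)}(x)|=\int_0^1s^{m-1}\,|g^{(m)}(r+s(x-r))|\,ds\ge\frac{\la}{m}.
$$
Now apply the induction hypothesis to $h$.
\end{proof}

The second lemma is a classical inequality of A. Korkine and G. Zolotareff \cite{kz}, which we give with its standard proof.

\begin{lemma}\label{kz}
If $Q$ is a real monic polynomial of degree $n-1$ and $L\ge0$, then
$$
\int_0^L|Q(t)|\,dt\ge4(L/4)^n.
$$
\end{lemma}

\begin{proof}
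After an affine change of variable, the claim is that $\int_{-1}^1|P|\ge2^{2-n}$ for monic $P$ of degree $n-1$. The function $P(\cos\theta)\sin\theta$ differs from $2^{1-n}\sin n\theta$ by a linear combination of the $e^{ik\theta}$ with $|k|<n$. These are orthogonal on $[0,2\pi]$ to $\sgn(\sin n\theta)$, since translation by $\pi/n$ multiplies the latter by $-1$ and multiplies $e^{ik\theta}$ by $e^{ik\pi/n}\ne-1$. Hence
\[
2\int_{-1}^1|P|\ge\int_0^{2\pi}P(\cos\theta)\sin\theta\,\sgn(\sin n\theta)\,d\theta
=2^{1-n}\int_0^{2\pi}|\sin n\theta|\,d\theta=2^{3-n}.\qedhere
\]
\end{proof}

\section{An alternating sum}\label{s:alt}

The only cancellation that we use is that of an alternating sum with decreasing terms, as in the familiar proof that the Fresnel integrals converge.

\begin{lemma}\label{arch}
Let $f\in C^1[c,d]$ be real, with $f'$ monotone and nowhere zero in $(c,d)$. There is an interval $H\subset(c,d)$, possibly empty, on which $\cos f>0$ and for which
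$$
\int_c^d\cos f\le\int_H\cos f\qquad\text{and}\qquad\int_H|f'|\cos f\le2.
$$
\end{lemma}

\begin{proof}
Replacing $f(x)$ by $\pm f(\pm x)$, we may take $f'$ to be positive and nondecreasing in $(c,d)$. The zeros of $\cos f$ cut $(c,d)$ into finitely many intervals, on which $\cos f$ is alternately positive and negative. Let $H$ be the first positive interval, or the empty set if there is none.

Any later positive interval $J$ is immediately preceded by a negative interval $J'$ lying between two zeros, so that $f(J)-\pi\subset f(J')$. As $w=1/(f'\circ f^{-1})$ is positive and nonincreasing,
$$
\int_J\cos f=\int_{f(J)}w(y)\cos y\,dy\le\int_{f(J)}w(y-\pi)\cos y\,dy\le-\int_{J'}\cos f.
$$
Summing over $J$ gives the first inequality. The second holds because $\int_Hf'\cos f$ is a difference of two values of $\sin f$.
\end{proof}

\section{Van der Corput estimates}\label{s:main}

The following estimate goes back to J.G. van der Corput \cite{van}, and G.I. Arhipov, A.A. Karacuba and V.N. Cubarikov \cite{akc} showed that it holds with bounded $C_n$. Rogers \cite[Section 4]{ro} obtained $C_n\le2^{5/3}$ and $C_n\to4/e$.

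\begin{theorem}\label{main}
Let $n\ge2$, and let $f$ be a real, $n$ times differentiable function on $(a,b)$ with $|f^{(n)}|\ge\la>0$ throughout. Then
$$
\left|\int_a^be^{if(x)}\,dx\right|\le4\left(\frac{(n-1)\,(n-1)!}{\la}\right)^{1/n}.
$$
If the right-hand side is written as $C_n\,n/\la^{1/n}$, then $C_n\le9/4<2^{5/3}$ for every $n\ge2$, and $C_n\to4/e$.
\end{theorem}

\begin{proof}
It is enough to treat compact subintervals. On these $f$ is the uniform limit of the averages $\delta^{-1}\int_x^{x+\delta}f$. Their $n$th derivatives are difference quotients of $f^{(n-1)}$, and so are continuous and at least $\la$ in modulus. We may therefore assume that $f\in C^n[a,b]$. Adding a constant to $f$, we may also assume that $I=\int_a^be^{if}$ is real and nonnegative, so that $I=\int_a^b\cos f$.

By Rolle's theorem, $f'$ has at most $n-1$ zeros and $f''$ has at most $n-2$. These zeros cut $[a,b]$ into at most $2n-2$ pieces, and Lemma~\ref{arch} provides an interval $H$ in each. Let $\phi$ equal $\cos f$ on these intervals $H$ and vanish elsewhere. Then
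$$
0\le\phi\le1,\qquad L:=\int_a^b\phi\ge I,\qquad\int_a^b|f'|\,\phi\le4(n-1).
$$

Put $F(x)=\int_a^x\phi$. Let $r_1,\ldots,r_{n-1}$ be the points given by Lemma~\ref{minorant} for $g=f'$, and let $Q(t)=\prod_j(t-F(r_j))$. Since $|x-r_j|\ge|F(x)-F(r_j)|$, we have $|f'|\ge\la\,|Q\circ F|/(n-1)!$. Substituting $t=F(x)$ and using Lemma~\ref{kz}, we find that
$$
4(n-1)\ge\int_a^b|f'|\,\phi\ge\frac{\la}{(n-1)!}\int_0^L|Q(t)|\,dt\ge\frac{4\la}{(n-1)!}\left(\frac{I}{4}\right)^n,
$$
which is the required estimate.

The inequality of the arithmetic and geometric means, applied to the $n$ numbers $1,2,\ldots,n-1,n-1$, gives
$$
C_n=\frac4n\big((n-1)\,(n-1)!\big)^{1/n}\le\frac{2(n-1)(n+2)}{n^2}=\frac94-\frac{(n-4)^2}{4n^2}.
$$
The limit follows from $(n!)^{1/n}/n\to1/e$.
\end{proof}

The rotation that makes the integral real and the count of $2n-2$ pieces both appear in \cite{ro}. The map $F$ is a weighted form of the device, also used there, of pushing a set together into an interval. The explicit constant found in \cite{ro} is
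$$
R_n=\left(\frac{(n-1)!\,2^{2n-1}}{(n-1)^{n-2}}\right)^{1/n},\qquad\text{and}\qquad
\left(\frac{R_n}{C_n}\right)^n=\frac n2\left(1+\frac1{n-1}\right)^{n-1}\ge n,
$$
so Theorem~\ref{main} is the stronger estimate for each $n\ge2$.

Rogers' example shows that $4/e$ cannot be lowered. Let $T_n$ be the Chebyshev polynomial given by $T_n(\cos\theta)=\cos n\theta$, and take $f=T_n/n$ on $[-1,1]$. Then $f^{(n)}=2^{n-1}(n-1)!$ and $|f|\le1/n$, whence
\begin{equation}\label{example}
\left|\int_{-1}^1e^{if(x)}\,dx\right|\ge2\cos(1/n).
\end{equation}
Any constant that can stand in place of $C_n$ is therefore at least
$$
\frac{2\cos(1/n)}{n}\left(2^{n-1}(n-1)!\right)^{1/n},
$$
and this also tends to $4/e$.

For polynomial phases, Rogers proved the next estimate with constants that are less than $11/2$ and tend to $4$. He suggested that it might be possible to approach this limit from below, and this is now immediate.

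\begin{corollary}\label{poly}
If $f$ is a real polynomial of degree $n\ge1$ with leading coefficient $a_n$, then on every bounded interval $(a,b)$,
$$
\left|\int_a^be^{if(x)}\,dx\right|<\frac{4}{|a_n|^{1/n}}.
$$
No constant smaller than $4$ is valid for all degrees.
\end{corollary}

\begin{proof}
For $n=1$ the integral has modulus at most $2/|a_1|$. For $n\ge2$, Theorem~\ref{main} with $\la=n!\,|a_n|$ gives the constant $4(1-1/n)^{1/n}$. The last assertion follows from \eqref{example}, where $a_n=2^{n-1}/n$.
\end{proof}

Although we did not need them, the two sharp constants on which the proof in \cite{ro} depends can be recovered from our lemmas. If $|f'|\ge\la$ in Lemma~\ref{arch}, then $\int_H\cos f\le2/\la$. Adding a constant to $f$ as before, we get the first derivative test $|\int_c^de^{if}|\le2/\la$. The other is the constant in Rogers' sublevel set estimate.

\begin{corollary}\label{sublevel}
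Let $n\ge1$ and $\alpha>0$, and let $f$ be real and $n$ times differentiable on $(a,b)$ with $|f^{(n)}|\ge\la>0$. The set $E$ on which $|f|\le\alpha$ has measure at most $(n!\,2^{2n-1}\alpha/\la)^{1/n}$.
\end{corollary}

\begin{proof}
By the averaging used above, at the cost of an arbitrarily small increase in $\alpha$, we may take $f\in C^n[a,b]$ and $E\subset[a,b]$ compact. Assume that $|E|>0$. The function $F(x)=|E\cap[a,x]|$ does not increase distances and maps $E$ onto $[0,|E|]$. With the points $r_j$ of Lemma~\ref{minorant} for $g=f$, the polynomial $Q(t)=\prod_{j=1}^n(t-F(r_j))$ therefore satisfies $|Q|\le n!\,\alpha/\la$ on $[0,|E|]$. By Chebyshev's theorem (see \cite{ri}), a monic polynomial of degree $n$ has maximum modulus at least $2(\ell/4)^n$ on any closed interval of length $\ell$. Hence $2(|E|/4)^n\le n!\,\alpha/\la$.
\end{proof}

When $n=2$, Theorem~\ref{main} gives the bound $4/\sqrt\la$. This improves the constant $2\cdot3^{3/4}\approx4.56$ obtained by a separate argument in \cite{ro}, but does not reach the best constant $3.3643\ldots$, which was determined by R. Kershner \cite{k1}, \cite{k2}. We claim sharpness only in the limit $n\to\infty$.

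\end{document}
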